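\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\GL}{GL}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title[Dimension and Generic Splitting of Fano Schemes]{Dimension and Generic Splitting of Fano Schemes for Sums of Products of Linear Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the hypersurface defined by a sum of $r$ products of $d\geq 3$ variables, with all $rd$ variables distinct. We determine the dimension and the top-dimensional components of its Fano scheme of $k$-planes for all $k$, $r$ and $d$, in characteristic zero or larger than $d$. If $\binom{k+d}{d}>r(k+1)$, then all $r$ products vanish on the planes in these components. If $\binom{k+d}{d}<r(k+1)$, then the Fano scheme is integral and rational, and no proper partial sum vanishes on its general member. The main ingredient is a dimension bound for the symmetric tensors of given geometric rank. A short separate argument covers the splitting conjectures of Ilten and S\"u\ss{}.
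\end{abstract}
\maketitle

\section{Introduction}
The $k$-planes lying on a projective variety $X$ are parametrized by its Fano scheme $\bF_k(X)$. For a general hypersurface of degree at least three, one finds the dimension of this scheme by counting equations, but special hypersurfaces may contain many more planes. This article concerns the hypersurfaces
\[
X_{r,d}=V\left(\sum_{i=1}^r x_{i1}x_{i2}\cdots x_{id}\right)\subset\PP^{rd-1},\qquad r\geq 2,\ d\geq 3,
\]
over an algebraically closed field $\KK$. Ilten and S\"u\ss{} \cite{IS} studied their Fano schemes by means of the following notion.

\begin{defn}[Splitting]
A $k$-plane in $X_{r,d}$ has a \emph{$\lambda$-splitting}, where $\lambda\geq 1$, if the sum of some $\lambda$ of the $r$ monomials vanishes on it. The scheme $\bF_k(X_{r,d})$ is \emph{$m$-split} if each of its members has a $\lambda$-splitting with $\lambda\leq m$.
\end{defn}

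They conjectured that $\bF_k(X_{r,d})$ is one-split exactly when $k\geq rd/2$ for even $r$, or $k\geq (r-1)d/2+1$ for odd $r$. They also conjectured that it is two-split when $r$ is even and $k\geq rd/2-1$. Their main theorem \cite[Theorem 1.8]{IS} confirms this for $r\leq 6$ and for $d=4$. They showed that $\bF_k(X_{r,d})$ is non-empty exactly when $k<r(d-1)$, and they used splitting to list its components for $k\geq (r-2)(d-1)+1$, provided that $r\leq 6$, $d=4$ or $r\leq d+1$.

These splitting statements require $k$ to be at least about $rd/2$. For smaller $k$ some planes do not split, and the question becomes whether the largest families of planes do. Our main result answers this for every $k$. For each choice of $j_1,\ldots,j_r$, the $k$-planes in $V(x_{1j_1},\ldots,x_{rj_r})$ form a Grassmannian $G(k+1,r(d-1))$ inside $\bF_k(X_{r,d})$. We call these $d^r$ subvarieties the \emph{coordinate Grassmannians}. Their union consists of the planes on which all $r$ monomials vanish.

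\begin{thm}[Generic splitting]\label{thm:main}
Let $r\geq 2$, $d\geq 3$ and $0\leq k<r(d-1)$, and suppose that the characteristic of $\KK$ is zero or larger than $d$. Set $N=\binom{k+d}{d}$. Then
\[
\dim \bF_k(X_{r,d})=(k+1)(rd-k-1)-\min\{N,\ r(k+1)\}.
\]
\begin{enumerate}
\item If $N>r(k+1)$, the irreducible components of maximal dimension are exactly the $d^r$ coordinate Grassmannians.
\item If $N<r(k+1)$, then $\bF_k(X_{r,d})$ is an integral, rational local complete intersection. Its general member has no $\lambda$-splitting with $\lambda<r$.
\item If $N=r(k+1)$ and $(k,r,d)\neq(1,2,3)$, then $\bF_k(X_{r,d})$ is an equidimensional local complete intersection with exactly $d^r+1$ components. These are the coordinate Grassmannians and one component whose general member has no $\lambda$-splitting with $\lambda<r$.
\end{enumerate}
\end{thm}

The excluded case is a true exception. The scheme $\bF_1(X_{2,3})$ has six components besides the coordinate Grassmannians, one for each way of matching the factors of the two monomials.

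For fixed $d$ and large $r$, the transition in Theorem \ref{thm:main} occurs at $k\sim(d!\,r)^{1/(d-1)}$. Thus the largest families split completely long before every plane splits. For comparison we include the threshold for the latter property. Its proof is elementary and independent of Theorem \ref{thm:main}, and the cases $m=1,2$ give the two conjectures above.

\begin{prop}\label{prop:all}
Let $1\leq m<r$ and $d\geq 3$. In any characteristic, $\bF_k(X_{r,d})$ is $m$-split if and only if $k\geq r+\lfloor r/(m+1)\rfloor(d-2)$.
\end{prop}

\begin{ex}[$X_{100,3}$]\label{ex:100}
The scheme $\bF_k(X_{100,3})$ is non-empty for $k\leq 199$. It is integral and rational for $k\leq 21$, and has $3^{100}+1$ components for $k=22$. For $k\geq 23$ its largest components are the coordinate Grassmannians, although it is one-split only for $k\geq 150$.
\end{ex}

We deduce Theorem \ref{thm:main} from a statement about tensors. Let $V$ be a vector space of dimension $n$, and put $S_d=\Sym^dV$ and $N=\dim S_d=\binom{n+d-1}{d}$. In the application, $n=k+1$. The elements of $S_d^*$ are the symmetric $d$-linear forms on $V$. The next definition is due to Kopparty, Moshkovitz and Zuiddam \cite{KMZ}.

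\begin{defn}[Geometric rank]
The \emph{geometric rank} of $\varphi\in S_d^*$ is the codimension in $V^{d-1}$ of
\[
Z_\varphi=\{(y_1,\ldots,y_{d-1})\ :\ \varphi(y_1\cdots y_{d-1}v)=0\text{ for all }v\in V\}.
\]
We write $Y_g\subset S_d^*$ for the set of forms of geometric rank $g$.
\end{defn}

\begin{thm}\label{thm:rank}
Let $d\geq 3$, and suppose that the characteristic of $\KK$ is zero or larger than $d$. For $0<g<n$ we have
\[
\dim Y_g\leq \frac{g}{n}\,N,
\]
and the inequality is strict unless $(n,d)=(2,3)$.
\end{thm}

The closest earlier result on part (2) of Theorem \ref{thm:main} that we know is due to Beheshti and Riedl \cite[\S3]{BR}. In characteristic zero, let $X\subset\PP^a$ be a degree $d$ hypersurface with $s$-dimensional singular locus. They prove that $\bF_k(X)$ is irreducible of the expected dimension if $a\geq 2\binom{d+k-1}{k}+\max\{s+1,k\}$. For $X_{r,d}$ this requires $r>\binom{d+k-1}{k}$, which exceeds the exact threshold $N/(k+1)$ by the factor $d(k+1)/(k+d)$. In Example \ref{ex:100} it covers $k\leq 12$. For smooth hypersurfaces in characteristic larger than $d$, see Mishra \cite{Mi}.

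An approximate analogue of the dimension count in part (1), for non-symmetric tensors over $\mathbb{F}_2$, was proved by Bhrushundi, Harsha, Hatami, Kopparty and Kumar \cite{BHHKK}. They show that a sum of $r$ random decomposable tensors in $(\mathbb{F}_2^n)^{\otimes d}$ vanishes with probability at most $2^{-(1-\epsilon/2)rn}$ when $r<\epsilon n^{d-1}/5$ and $d<2^{\epsilon n/5}$. They also identify this probability with a moment of the bias of a random multilinear form. Our passage from Theorem \ref{thm:rank} to Theorem \ref{thm:main} is a geometric version of that identity.

We prove Theorem \ref{thm:rank} in \S\ref{sec:tensors}. A calculation in a Chow ring produces equations for the components of $Y_g$, and a generic initial ideal shows that enough of them are independent. In \S\ref{sec:fano} we prove Theorem \ref{thm:main} and Proposition \ref{prop:all}.

Except in \S\ref{sec:all}, we assume that the characteristic of $\KK$ is zero or larger than $d$. The essential use of this is in Lemma \ref{lemma:gin}. We do not know whether Theorems \ref{thm:main} and \ref{thm:rank} hold in the remaining characteristics.

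\section{Symmetric Tensors of Small Geometric Rank}\label{sec:tensors}
\subsection{Preliminaries}
Since $Z_\varphi$ contains the subspace $y_1=0$, geometric rank is at most $n$. The sets $Y_g$ are constructible, and $Y_0=\{0\}$. Throughout this section we fix $0<g<n$, an irreducible component $Y$ of the closure of $Y_g$, and a general point $\varphi\in Y$. In particular, $\varphi$ has geometric rank $g$ and is a smooth point of $Y$. We write $\PP(E)$ for the space of lines in a vector space $E$.

By a \emph{sequence} we mean a tuple of integers $0\leq e_1\leq\ldots\leq e_d\leq n-1$. There are $N$ sequences. We say that $e'$ \emph{dominates} $e$ if $e_j'\geq e_j$ for all $j$. Given a basis $z_0,\ldots,z_{n-1}$ of $V$, let $U_e\subset S_d$ be the span of the monomials $z_{i_1}\cdots z_{i_d}$ with $i_j\leq e_j$ for all $j$.

\begin{defn}[Deficient sequences]
A sequence $e$ is \emph{deficient} if, for every basis of $V$, the restriction map $Y\to U_e^*$ does not have dense image.
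\end{defn}

If $e'$ dominates $e$, then $U_e\subset U_{e'}$. Hence any sequence dominating a deficient one is deficient.

\begin{lemma}\label{lemma:gin}
The codimension of $Y$ in $S_d^*$ is at least the number of deficient sequences.
\end{lemma}
\begin{proof}
Let $W\subset S_d$ be the annihilator of the tangent space $T_\varphi Y$, so that $\dim W=\codim Y$. Choose a basis of $V$ which is general with respect to $W$, and order monomials lexicographically with $z_{n-1}>\ldots>z_0$. The set $L$ of leading monomials of non-zero elements of $W$ has cardinality $\dim W$. It spans the degree $d$ part of the generic initial ideal of the ideal generated by $W$. This span is Borel-fixed by the theorem of Galligo and Bayer--Stillman \cite[Theorem 15.20]{Ei}; that is, it is stable under the substitutions $z_i\mapsto z_i+z_l$ with $l>i$. Since $1,\ldots,d$ are non-zero in $\KK$, it follows that $L$ is closed under replacing one factor $z_i$ by $z_l$ with $l>i$.

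Let $e$ be deficient. The map $T_\varphi Y\to U_e^*$ is not surjective, since otherwise $Y\to U_e^*$ would be smooth at $\varphi$ and have dense image. Thus $W\cap U_e\neq 0$, and $L$ contains a monomial $z_{i_1}\cdots z_{i_d}$ with $i_j\leq e_j$. Therefore $z_{e_1}\cdots z_{e_d}\in L$.
\end{proof}

To obtain the strict inequality in Theorem \ref{thm:rank}, it now suffices to show that
\begin{equation}\label{eqn:goal}
\#\{\text{deficient sequences}\}>\frac{n-g}{n}\,N.
\end{equation}

\begin{defn}[Types]
Let $c=(c_1,\ldots,c_{d-1})$ be a tuple of non-negative integers with sum $g$. A form $\psi\in S_d^*$ \emph{has type} $c$ if, for all subspaces $E_j\subset V$ with $\dim E_j=c_j+1$, there are non-zero $y_j\in E_j$ such that $(y_1,\ldots,y_{d-1})\in Z_\psi$.
\end{defn}

A form may have several types, and the order of the $c_j$ is irrelevant. The condition amounts to the vanishing of hyperdeterminants of boundary format \cite[Chapter 14]{GKZ}, but we will not need this. Having type $c$ is a closed condition, because $\prod\PP(E_j)$ is projective. As there are finitely many $c$ and $\varphi$ is general, every type of $\varphi$ is shared by all points of $Y$.

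\begin{lemma}\label{lemma:type}
If $\varphi$ has type $c$, where $c_1\leq\ldots\leq c_{d-1}$, then $e=(c_1,\ldots,c_{d-1},g)$ is deficient.
\end{lemma}
\begin{proof}
Fix a basis and put $E_j=\langle z_0,\ldots,z_{e_j}\rangle$. Each form in $Y$ annihilates a subspace $y_1\cdots y_{d-1}E_d\subset U_e$ with $0\neq y_j\in E_j$. These subspaces have dimension $g+1$, and they are parametrized by $\prod_{j<d}\PP(E_j)$, which has dimension $g$. So the image of $Y$ in $U_e^*$ has dimension at most $\dim U_e-1$.
\end{proof}

\subsection{Finding types}
Consider the ring
\[
R_d=\QQ[h_1,\ldots,h_d]/(h_1+\ldots+h_d).
\]
It is a polynomial ring in any $d-1$ of the $h_j$. Each element thus has $d$ \emph{expansions}, one for each omitted variable.

The multidegree of a component of $Z_\varphi$ gives types of $\varphi$ directly. The point of the next proposition is that its other expansions give types as well. This resembles the Weyl group action on the multidegrees of orbital varieties studied by Joseph and Hotta \cite{Ho}.

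\begin{prop}\label{prop:chow}
There is a non-zero form $P\in R_d$ of degree $g$ such that the exponent vector of every monomial in every expansion of $P$ is a type of $\varphi$.
\end{prop}
\begin{proof}
Take a component of $Z_\varphi$ of codimension $g$. It is stable under rescaling each $y_j$, and it lies in no subspace $y_j=0$, since $g<n$. It therefore defines a subvariety of $\PP(V)^{d-1}$ of codimension $g$. Let $\Gamma\subset\PP(V)^d$ be the product of this subvariety with the last factor. Then $\Gamma$ is contained in the divisor
\[
D=\{\varphi(y_1\cdots y_d)=0\}.
\]
Let $h_j$ be the hyperplane class of the $j$th factor. The class $[\Gamma]$ is a non-zero form of degree $g<n$ in $h_1,\ldots,h_{d-1}$. Let $P\neq 0$ be the image of this form in $R_d$.

Fix $i$, and suppose that a tuple $(c_j)_{j\neq i}$ with sum $g$ is not a type of $\varphi$. Choose subspaces $E_j$ of dimension $c_j+1$, for $j\neq i$, which witness this. Put $E_i=V$ and $\Pi=\prod_{j=1}^d\PP(E_j)$. At each point of $\prod_{j\neq i}\PP(E_j)$, the linear form $v\mapsto\varphi(v\prod_{j\neq i}y_j)$ is non-zero. Hence $D'=D\cap\Pi$ is a $\PP^{n-2}$-bundle over $\prod_{j\neq i}\PP(E_j)$. By the projective bundle theorem \cite[Theorem 3.3]{Fu}, every class in the Chow ring of $D'$ is restricted from $\Pi$. By the projection formula, every class pushed forward from $D'$ to $\Pi$ is then a multiple of $[D']=h_1+\ldots+h_d$.

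The restriction of $[\Gamma]$ to $\Pi$ is represented by a cycle supported on $\Gamma\cap\Pi\subset D'$, see \cite[\S6.2]{Fu}. It is thus a multiple of $h_1+\ldots+h_d$. The relations in the Chow ring of $\Pi$ are generated by $h_i^n$ and the $h_j^{c_j+1}$ with $j\neq i$, and $h_i^n$ plays no role in degree $g<n$. So $P$ lies in the ideal of $R_d=\QQ[h_j:j\neq i]$ generated by the $h_j^{c_j+1}$. In particular, $\prod_{j\neq i}h_j^{c_j}$ does not occur in this expansion of $P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank} for $g=1$]
By Proposition \ref{prop:chow}, $\varphi$ has type $(0,\ldots,0,1)$. By Lemma \ref{lemma:type}, all sequences other than the $n$ sequences $(0,\ldots,0,i)$ are deficient. Lemma \ref{lemma:gin} gives $\dim Y\leq n$. Finally, $N\geq\binom{n+2}{3}\geq n^2$, and for $n\geq 2$ we have $N=n^2$ only if $(n,d)=(2,3)$.
\end{proof}

For larger $g$ we need to know which monomials must occur in the expansions of $P$.

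\begin{lemma}\label{lemma:three}
Let $Q\in R_3$ be a non-zero form of degree $q$. Let $J$ be the set of all $j$ such that $h_i^jh_l^{q-j}$ occurs in the expansion of $Q$ in $h_i,h_l$, for some $i\neq l$.
\begin{enumerate}
\item The set $J$ has an element which is at most $q/3$.
\item Let $a$ be the largest such element. If $q-3a\geq 2$, then there is $b\in J$ with $q/3<b\leq\min\{q/2,\ 2a+1\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The $h_i$ are pairwise non-proportional, so $(h_1h_2h_3)^{\min J}$ divides $Q$. This proves (1).

For (2), let $\partial_i$ be a non-zero derivation of $R_3$ with constant coefficients such that $\partial_ih_i=0$. Any two of the $\partial_i$ span the space of derivations with constant coefficients. The coefficient of $h_i^jh_l^{q-j}$ in $Q$ is a non-zero multiple of $\partial_l^j\partial_i^{q-j}Q$.

We may assume that $\partial_2^a\partial_1^{q-a}Q\neq 0$. Then $Q'=\partial_1^{q-2a-1}Q$ is a non-zero form of degree $2a+1$. Some monomial of degree $2a+1$ in $\partial_2,\partial_3$ does not annihilate it, so $\partial_l^{a+1}Q'\neq 0$ for some $l\in\{2,3\}$. This last form has degree $a$, and so it is not annihilated by $\partial_l^t\partial_1^{a-t}$ for some $0\leq t\leq a$. Hence $j=a+1+t$ belongs to $J$.

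The set $J$ is stable under $j\mapsto q-j$, so it contains $b=\min\{j,q-j\}$. Clearly $b\leq\min\{q/2,2a+1\}$. We have $q-j\geq q-2a-1\geq a+1$, so $b>a$. The maximality of $a$ now gives $b>q/3$.
\end{proof}

\subsection{The case $d=3$}
\begin{proof}[Proof of Theorem \ref{thm:rank} for $d=3$ and $g\geq 2$]
Put $s=n-g$. For $0\leq j\leq g/2$, the number of sequences dominating $(j,g-j,g)$ is
\begin{equation}\label{eqn:count}
\begin{aligned}
\nu(j)&=\binom{n-j+2}{3}-\binom{g-j+2}{3}-s\binom{g-2j+1}{2}\\
&=\frac{sN}{n}+\frac{s}{6}\,(g-3j)(s-g+3j).
\end{aligned}
\end{equation}
The first line counts the sequences with $e_1\geq j$, removes those with $e_3<g$, and then removes those with $e_3\geq g$ and $e_2<g-j$. The second line follows by expanding, using $N/n=(n+1)(n+2)/6$.

Apply Lemma \ref{lemma:three} to the form $P$ of Proposition \ref{prop:chow}, and put $u=g-3a\geq 0$. By Lemma \ref{lemma:type}, the sequence $(j,g-j,g)$ is deficient for every $j\in J$ with $j\leq g/2$.

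Suppose first that $u\geq 2$. Take $b$ as in Lemma \ref{lemma:three} and put $v=3b-g$. Then $0<v\leq b\leq 2a+1$ and $3(b-a)=u+v>v$. Besides the $\nu(b)$ sequences dominating $(b,g-b,g)$, all sequences with $a\leq e_1<b$, $e_2\geq g-a$ and $e_3\geq g$ are deficient. There are $(b-a)s(s+2a+1)/2$ of these. By \eqref{eqn:count}, the total is
\[
\frac{sN}{n}+\frac{s}{6}\Big(3(b-a)(s+2a+1)-v(s+v)\Big)>\frac{sN}{n},
\]
which proves \eqref{eqn:goal}.

Suppose now that $u\leq 1$, so that $a\geq 1$. By \eqref{eqn:count} we have $\nu(a)\geq sN/n$. It remains to find one deficient sequence not dominating $(a,g-a,g)$. Any type $(j,g-j)$ of $\varphi$ with $j\leq g/2$ and $j\neq a$ provides one, so assume that there is no such type. Then $J=\{a,g-a\}$, and $P=(h_1h_2h_3)^aQ$ with $\deg Q=u$. Moreover, for all $i\neq l$ the form $(h_i+h_l)^aQ$ is a linear combination of $h_i^{a+u}$ and $h_l^{a+u}$. A non-zero combination of this kind is not divisible by $(h_i+h_l)^2$, so $a=1$. If $u=1$, then $Q$ is proportional to $h_i-h_l$ for all $i\neq l$, which is impossible. Thus $g=3$, and $\varphi$ has type $(1,2)$ but not type $(0,3)$.

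In this last case we show that $(2,2,2)$ is deficient. Fix a basis, and consider the matrix $A(y)=(\varphi(yz_iz_l))_{i,l}$, which depends linearly on $y\in V$. Since $\varphi$ does not have type $(0,3)$, the generic rank of $A(y)$ is at least four. A general line in $\PP(V)$ must contain a point where the rank is at most two. Otherwise, the kernels along that line would sweep out a cone of codimension at least three in $V$, contradicting type $(1,2)$. Hence some irreducible form $f$ divides all $3\times 3$ minors of $A(y)$. It then divides each $4\times 4$ minor together with its partial derivatives. So $f^2$ divides a non-zero quartic, and $\deg f\leq 2$.

It follows that the cubic $\det(\varphi(yz_iz_l))_{0\leq i,l\leq 2}$, restricted to $y\in\langle z_0,z_1,z_2\rangle$, is reducible or zero. This argument applies to every point of $Y$ not of type $(0,3)$, and these form a dense open subset. The cubic depends only on the restriction of $\varphi$ to $U_{(2,2,2)}$. For a general element of $U_{(2,2,2)}^*$ it is the Hessian of a general plane cubic, which is irreducible. So $(2,2,2)$ is deficient, and it does not dominate $(1,2,3)$.
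\end{proof}

\subsection{The case $d\geq 4$}
In higher degree a single type suffices.

\begin{lemma}\label{lemma:balanced}
If $d\geq 4$ and $g\geq 2$, then $\varphi$ has a type $c_1\leq\ldots\leq c_{d-1}$ with $c_j\leq jg/d$ for all $j$.
\end{lemma}
\begin{proof}
Take $P$ as in Proposition \ref{prop:chow}. The $h_j$ are pairwise non-proportional, so one of them divides $P$ with multiplicity at most $g/d$. Divide $P$ by this exact power and set the variable to zero, obtaining a non-zero form in $R_{d-1}$. Repeat this until three variables remain. We arrive at a non-zero form $Q\in R_3$ of degree $q\leq g$. The exponents removed are all at most $g/4$, and the first is at most $g/d$. Any monomial in an expansion of $Q$, multiplied by the removed powers, occurs in the expansion of $P$ omitting the same variable.

By Lemma \ref{lemma:three}, some expansion of $Q$ contains a monomial with exponents $j$ and $q-j$, where $(q-1)/3\leq j\leq q/2$. Both exponents are at most $\lfloor(2g+1)/3\rfloor$, which is at most $3g/4$ for $g\geq 2$. After sorting, we obtain a type with $c_1\leq g/d$ and $c_{d-1}\leq 3g/4\leq(d-1)g/d$. For $2\leq j\leq d-2$ we have $j(d-j)\geq d$. Since the entries have sum $g$, this gives $c_j\leq g/(d-j)\leq jg/d$.
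\end{proof}

The count we need is a version of the ballot theorem, and we follow the standard proof by cyclic shifts; see Tak\'acs \cite{Ta}.

\begin{lemma}\label{lemma:ballot}
Call a sequence $e$ \emph{good} if $e_j\geq\lfloor jg/d\rfloor$ for all $j$. There are at least $(n-g)N/n$ good sequences, and strictly more if $g<d$.
\end{lemma}
\begin{proof}
Regard sequences as multisets of size $d$ in $\ZZ/n\ZZ$. We show that each multiset is made good by at least $n-g$ of the $n$ translations. Averaging then gives the first claim.

Let $m_t$ be the multiplicity of $t$ modulo $n$. Define $\sigma:\ZZ\to\QQ$ by $\sigma(0)=0$ and $\sigma(t+1)=\sigma(t)+1-gm_t/d$. Then $\sigma(t+n)=\sigma(t)+n-g$. The non-decreasing function $\tau(t)=\min_{t'\geq t}\sigma(t')$ satisfies the same relation. If $\tau(t+1)>\tau(t)$, then $\sigma(t)<\sigma(t')$ for all $t'>t$, and
\[
\tau(t+1)-\tau(t)\leq\sigma(t+1)-\sigma(t)\leq 1.
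\]
So $\tau$ must increase at $n-g$ or more residues $t$. For such a $t$, let $e$ be the translate of our multiset by $-t$. At least $j$ entries of $e$ are at most $e_j$, whence
\[
0<\sigma(t+e_j+1)-\sigma(t)\leq e_j+1-jg/d.
\]
Thus $e$ is good.

If $g<d$, the multiset $(0,\ldots,0,1)$ is made good by each of the $n-g+1$ translations by $g-1,\ldots,n-1$. So the inequality is strict.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank} for $d\geq 4$ and $g\geq 2$]
Take $c$ as in Lemma \ref{lemma:balanced}. The sequence $(c_1,\ldots,c_{d-1},g)$ is deficient by Lemma \ref{lemma:type}, and every good sequence dominates it. If $g<d$, then Lemma \ref{lemma:ballot} gives \eqref{eqn:goal}. If $g\geq d$, then
\[
\lfloor g/d\rfloor+\lfloor(d-1)g/d\rfloor+\lfloor 2g/d\rfloor\geq(g-1)+2>c_1+\ldots+c_{d-1}.
\]
So $(c_1,\ldots,c_{d-1},g)$ is a further deficient sequence which is not good, and \eqref{eqn:goal} holds again.
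\end{proof}

\begin{rem}
No smaller constant multiple of $gN/n$ can serve as a bound for all $n$ and $g$. If $\psi$ vanishes on $\Sym^dH$ for a hyperplane $H\subset V$, then $Z_\psi$ contains the zero locus of a single form on $H^{d-1}$. So $\psi$ has geometric rank at most $d$. For fixed $H$, these $\psi$ form a space of dimension $dN/(n+d-1)$.
\end{rem}

\section{Fano Schemes and Splitting}\label{sec:fano}
\subsection{Vanishing sums of products}
For $r,n\geq 1$ and $d\geq 3$, let $M_r\subset V^{rd}$ be the subscheme defined by the $N$ scalar equations
\[
\sum_{i=1}^r y_{i1}\cdots y_{id}=0\quad\text{in }S_d.
\]
To count its largest components, we need to describe $Z_\varphi$ for a general form.

\begin{lemma}\label{lemma:general}
Let $n\geq 2$ and $(n,d)\neq(2,3)$. For general $\varphi\in S_d^*$, the points of $Z_\varphi$ with all $y_j\neq 0$ form an irreducible variety of codimension $n$ in $V^{d-1}$.
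\end{lemma}
\begin{proof}
Let $C\subset\PP(V)^{d-1}$ be cut out by the $n$ equations $\varphi(y_1\cdots y_{d-1}z_i)=0$. Suppose that their differentials are dependent at a point of $C$. Then there is $y_d\neq 0$ such that $\varphi$ annihilates $\sum_{j=1}^d(F/y_j)V$, where $F=y_1\cdots y_d$.

Let $\ell_1,\ldots,\ell_t$ be the distinct factors of $F$ up to scaling. A relation $\sum_a(F/\ell_a)v_a=0$ with $v_a\in V$ forces $v_a=\lambda_a\ell_a$ with $\sum\lambda_a=0$. The space annihilated by $\varphi$ thus has dimension $t(n-1)+1$. But the points of $\PP(V)^d$ with $t$ distinct entries depend on only $t(n-1)$ parameters. So this does not occur for general $\varphi$.

Hence $C$ is a smooth linear section of the Segre variety, of the expected dimension $(d-2)(n-1)-1\geq 1$. The Segre variety is arithmetically Cohen--Macaulay, so $C$ is connected, and therefore irreducible.
\end{proof}

\begin{prop}\label{prop:sums}
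The scheme $M_r$ has codimension $\min\{N,rn\}$ in $V^{rd}$.
\begin{enumerate}
\item If $N<rn$, then $M_r$ is an integral complete intersection.
\item Suppose that $n\geq 2$ and $(n,d)\neq(2,3)$. The number of components of $M_r$ of maximal dimension is $d^r$ if $N>rn$, and $d^r+1$ if $N=rn$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $B=V^{r(d-1)}$ and $\beta=\dim B$. For $b=(y_{ij})_{j<d}\in B$, consider the linear map
\[
\mu_b:V^r\to S_d,\qquad(v_1,\ldots,v_r)\mapsto\sum_{i=1}^ry_{i1}\cdots y_{i,d-1}v_i.
\]
Then $M_r=\{(b,v):\mu_b(v)=0\}$. We compare it with
\[
M'=\{(b,\varphi)\in B\times S_d^*\ :\ \varphi\circ\mu_b=0\}.
\]
Over the locus in $B$ where $\mu_b$ has rank $\rho$, these are vector bundles of ranks $rn-\rho$ and $N-\rho$. Therefore
\begin{equation}\label{eqn:dual}
\dim M_r=\dim M'+rn-N,
\end{equation}
and $M_r$ and $M'$ have equally many components of maximal dimension.

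The fibre of $M'$ over $\varphi$ is $Z_\varphi^r$. By Theorem \ref{thm:rank}, the part $M_g'$ of $M'$ lying over $Y_g$ satisfies
\begin{equation}\label{eqn:strata}
\dim M_g'=\dim Y_g+\beta-rg\leq\beta+\frac{g}{n}(N-rn).
\end{equation}
The same theorem shows that $Y_n$ is dense in $S_d^*$, so equality holds for both $g=0$ and $g=n$. The right hand side is linear in $g$, and so $\dim M'=\beta+\max\{0,N-rn\}$. Together with \eqref{eqn:dual}, this gives the codimension of $M_r$.

Suppose that $N<rn$. Then $M_r$ is a complete intersection, hence equidimensional and Cohen--Macaulay. Only $M_0'\cong B$ has maximal dimension in \eqref{eqn:strata}, so $M_r$ is irreducible. Since $\dim M'=\beta$, the map $\mu_b$ is surjective for general $b$, and $M_r$ is smooth over such $b$. Being Cohen--Macaulay and generically reduced, $M_r$ is reduced.

In the situation of (2), the inequality in \eqref{eqn:strata} is strict for $0<g<n$. The part $M_0'$ contributes one component of maximal dimension if $N=rn$, and none if $N>rn$. The components of $M_n'$ of maximal dimension dominate $S_d^*$, so we may restrict to general $\varphi$. Partition $M_n'$ according to which of the $y_{ij}$ with $j<d$ are zero. There are $d^r$ pieces on which at most one $y_{ij}$ is zero for each $i$. By Lemma \ref{lemma:general}, each of these has irreducible general fibre of dimension $\beta-rn$, and so contributes exactly one component. The other pieces have smaller fibres and contribute none.
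\end{proof}

\begin{rem}
The formula for $\dim M_r$ forces $\mu_b$ to have maximal rank for general $b$. In other words, $r$ general products of $d-1$ linear forms have the expected number of linear syzygies. For general forms of degree $d-1$, this is the theorem of Hochster and Laksov \cite{HL}.
\end{rem}

\subsection{Main result}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $n=k+1$, and regard $V$ as the space of linear forms on $\PP^k$. A tuple $(y_{ij})$ spanning $V$ parametrizes a $k$-plane in $\PP^{rd-1}$. The open subscheme $M_r^\circ\subset M_r$ of spanning tuples is a principal $\GL(V)$-bundle over $\bF_k(X_{r,d})$.

The scheme $M_r$ contains the $d^r$ linear subspaces
\begin{equation}\label{eqn:coord}
y_{1j_1}=\ldots=y_{rj_r}=0
\end{equation}
of codimension $rn$ in $V^{rd}$. Since $n\leq r(d-1)$, they meet $M_r^\circ$, and they correspond to the coordinate Grassmannians. If $N\geq rn$, then $n\geq 2$, and $(n,d)=(2,3)$ occurs only when $r=2$ and $N=rn$. So if $N>rn$, Proposition \ref{prop:sums} shows that the subspaces \eqref{eqn:coord} are all the components of maximal dimension. This proves (1), along with the dimension formula in that case.

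Now assume that $N\leq rn$. Then $M_r$ is a complete intersection of pure dimension $rdn-N$. We claim that $M_r^\circ$ is dense in it. This is clear for $n=1$. For $n\geq 2$, put
\[
N'=\binom{n+d-2}{d}=\frac{n-1}{n+d-1}\,N\leq r(n-1).
\]
Applying Proposition \ref{prop:sums} to each hyperplane of $V$ gives
\[
\dim(M_r\setminus M_r^\circ)\leq(n-1)+rd(n-1)-N'.
\]
This is smaller than $rdn-N$, because
\[
rd\geq\frac{dN}{n}=\binom{n+d-1}{d-1}=N-N'+\binom{n+d-2}{d-2}\geq N-N'+n+1.
\]
The claim follows. Hence $\bF_k(X_{r,d})$ is a local complete intersection of pure dimension $rdn-N-n^2$. By Proposition \ref{prop:sums}, it is integral in case (2) and has $d^r+1$ components in case (3).

To prove rationality in case (2), consider the chart of the Grassmannian on which $n$ chosen forms $y_{ij}$ with $j<d$ are equal to a fixed basis of $V$. This condition defines an affine subspace $B_0\subset B$. The set of $b$ for which $\mu_b$ is surjective is open, dense and $\GL(V)$-invariant, so it meets $B_0$. Over the intersection, the Fano scheme is a vector bundle. It is therefore rational.

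Finally, in cases (2) and (3), let $C$ be the component of $M_r$ not of the form \eqref{eqn:coord}. Suppose that its general point has a $\lambda$-splitting with $\lambda<r$. By irreducibility, one fixed partial sum vanishes on all of $C$. After reordering, $C\subset M_\lambda\times M_{r-\lambda}$, and this product has codimension
\[
\min\{N,\lambda n\}+\min\{N,(r-\lambda)n\}.
\]
In case (2) this exceeds $N=\codim C$, a contradiction. In case (3) it equals $N$, so $C$ is a product of components of maximal dimension of $M_\lambda$ and $M_{r-\lambda}$. Since $N>\lambda n$ and $N>(r-\lambda)n$, Proposition \ref{prop:sums} shows that both factors are of the form \eqref{eqn:coord}. Then so is $C$, again a contradiction.
\end{proof}

\subsection{Splitting of every plane}\label{sec:all}
We now allow arbitrary characteristic. A vanishing sum of non-zero terms is \emph{minimal} if no non-empty proper partial sum vanishes. For decomposable tensors, the following lemma is contained in the splitting theorem of Lovitz and Petrov \cite{LP}. Our argument is modelled on the proof of Tarsi's lemma on minimal unsatisfiable formulas \cite{AL}. It uses Rado's theorem \cite{Ra}: a finite family of finite sets of vectors has linearly independent representatives if, for every $t$, any $t$ of the sets together span a space of dimension at least $t$.

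\begin{lemma}\label{lemma:rado}
If $T_1+\ldots+T_q=0$ is a minimal vanishing sum of products of $d$ linear forms, then the factors span a space of dimension at most $d+q-2$.
\end{lemma}
\begin{proof}
For $I\subset\{2,\ldots,q\}$, let $V_I$ be the span of the factors of $T_1$ and of the $T_i$ with $i\in I$. Let $I$ be any set minimizing $\dim V_I-|I|$. Modulo $V_I$, the factors of any $t$ of the remaining terms span a space of dimension at least $t$. By Rado's theorem, we may choose one factor of each remaining term so that these factors are independent modulo $V_I$. Take a linear projection onto $V_I$ which kills them. Applying it to our identity gives $T_1+\sum_{i\in I}T_i=0$, so $I=\{2,\ldots,q\}$. In particular, the empty set is not a minimizer. Hence $\dim V_I-(q-1)<\dim V_\emptyset\leq d$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:all}]
Put $t=\lfloor r/(m+1)\rfloor$. Suppose that a $k$-plane has no $\lambda$-splitting with $\lambda\leq m$. The restrictions of the $r$ monomials to it are non-zero, and they fall into at most $t$ minimal vanishing sums. Adding the bounds of Lemma \ref{lemma:rado} gives $k+1\leq r+t(d-2)$.

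Conversely, divide the $r$ indices into $t$ blocks of size at least $m+1$. For a block of size $q$, take $d-2+q$ new variables and the products
\[
w_1\cdots w_{d-2}\,z_i\Big(\sum_{j>i}z_j-\sum_{j<i}z_j\Big),\qquad 1\leq i\leq q.
\]
Their sum is zero. A partial sum containing the $i$th product but not the $j$th involves the monomial $w_1\cdots w_{d-2}z_iz_j$, and so does not vanish. We obtain a plane in $X_{r,d}$ of dimension $r+t(d-2)-1$ with no $\lambda$-splitting for $\lambda\leq m$. Every linear subspace through a general point of this plane has the same property.
\end{proof}

\end{document}
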